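\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\aaa}{\mathbb A}
\newcommand{\ddd}{\mathbb D}
\newcommand{\eee}{\mathbb E}
\newcommand{\AAA}{\mathfrak A}
\newcommand{\SSS}{\mathfrak S}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Clos}{Clos}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Degenerations of K\"ahlerian K3 surfaces and singularities
of their symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By passing to the quotient surface, we give a short proof of Nikulin's
classification of codimension one degenerations of K\"ahlerian K3
surfaces with finite symplectic automorphism groups, including the
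discriminant groups. Starting from the known list of the groups, every
step is done by hand.
\end{abstract}

\section{Introduction}

For each of the $81$ types of finite symplectic automorphism groups $G$
of K3 surfaces $X$, Nikulin \cite[Theorem 3]{Nik14} found the Dynkin
diagrams and the discriminant groups of all degenerations of
codimension one. His proof runs through the Niemeier lattices, the
relevant conjugacy classes of subgroups of their automorphism groups,
and the orbits of these subgroups on simple roots. For each orbit, a
computer program builds a lattice and tests whether it embeds into the
K3 lattice. The refinement in \cite{Nik15} rests on the same lists, and
we know of no other proof.

We prove the same theorem without these enumerations. The image in
$X/G$ of a rational curve of a degeneration passes through at most
three singular points, and these points determine its Dynkin diagram.
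Thus the classification can be read from the singularities of $X/G$.

In Section \ref{sec:known}, we state the results which we use. Among
them is the classification of the groups themselves by Xiao \cite{Xiao}
and Hashimoto \cite{Hash}. It precedes \cite{Nik14} and does not treat
degenerations. We do not reprove it; Hashimoto's part of it was
obtained with Niemeier lattices and a computer.

In Section \ref{sec:general}, after an example, we find which Dynkin
diagrams are possible. In Section \ref{sec:exist}, we show that all of
them occur. In Section \ref{sec:discr}, we derive the discriminant
groups from a few general rules. The classification is Theorem
\ref{th:main} in Section \ref{sec:class}.

The study of $G$ through $X/G$ and its deformations is due to Nikulin
\cite{Nik79a}, Xiao \cite{Xiao} and Whitcher \cite{Whi}. Garbagnati,
Penegini and Perego \cite{GPP} study covers of singular K3 surfaces in
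general, with the help of a computer; we do not use their lists. The
star-shaped diagram attached to a finite group acting on a rational
curve is classical. Our test modulo $p$ in Section \ref{sec:exist} is a
variant of the embedding criterion \cite[Theorem 1.12.2]{Nik79b}. The
use of an invariant Weyl vector in Lemma \ref{lem:weyl} is borrowed
from \cite{GHV}.

\section{Lattices and finite symplectic groups: known results}
\label{sec:known}

For an even lattice $V$, we put $A_V=V^\ast/V$, and $l_p(A_V)$ is the
number of cyclic factors of its $p$-part. We have $l_p(A_V)\le\rk V$
and $l_2(A_V)\equiv\rk V\pmod 2$. A {\it root} is a vector with square
$-2$. Root lattices are negative definite and are denoted like their
diagrams. We abbreviate Abelian groups: $12^2\cdot4$ means
$(\bz/12\bz)^2\times\bz/4\bz$.

The space $V/pV$ carries the quadratic form $v^2/2$. We call it {\it
split} if it is an orthogonal sum of hyperbolic planes. If $\rk V=2j$
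and $p\nmid\det V$, this happens exactly when $(-1)^j\det V$ is a
square modulo $p$ (for odd $p$), or $\det V\equiv\pm1\pmod 8$ (for
$p=2$). By Witt's theorem \cite[Theorem 7.4]{Tay}, every isometry
between subspaces of a split space extends to the whole space. We also
use the following facts.

\begin{theorem}\label{th:lattices}
(1) (Strong approximation, \cite[Ch.\ 9, Theorem 1.5]{Cas}.) Let $V$ be
an indefinite lattice of rank at least $4$, and $c\ne0$ an integer.
Assume that for every prime $p$ we are given $u_p\in V\otimes\bz_p$ with
$u_p^2=c$. Then there is $u\in V$ with $u^2=c$ which is arbitrarily
close to $u_p$ for finitely many prescribed primes $p$.

(2) (\cite[Corollary 1.12.3]{Nik79b}.) An even negative definite
lattice $V$ with $\rk V+l_p(A_V)<26$ for all $p$ embeds primitively
into the even unimodular lattice $\Pi$ of signature $(1,25)$.

(3) (Conway \cite{Con}.) For each chamber of the group generated by
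reflections in the roots of $\Pi$, there is a unique $\rho\in\Pi$ which
has product $1$ with all simple roots of the chamber.
\end{theorem}

For the Torelli theorems, surjectivity of the period map and
deformations of K3 surfaces, see \cite{Huy}. By \cite{Nik75}, a K3
surface contains at most $16$ disjoint smooth rational curves. If the
sum of a non-empty set of such curves is divisible by $2$, then the set
has $8$ or $16$ elements, and the double cover branched along it is
bimeromorphic to a K3 surface or to a torus, respectively.

Let a finite group $G$ act faithfully and symplectically on a K3
surface $X$ with Picard lattice $S_X$. We put
$$
L=H^2(X,\bz),\qquad N_G=(L^G)^\perp,\qquad r=\rk N_G .
$$
Every $g\ne1$ has a non-empty finite set of fixed points. The lattice
$N_G$ lies in $S_X$, is negative definite and has no roots; for $|G|=2$
it is $\eee_8(2)$. See \cite{Nik79a} and \cite[Ch.\ 15]{Huy}. The group
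$\Clos(G)$ of all isometries of $L$ which are identical on $L^G$ fixes
the period and a K\"ahler class. Hence it acts symplectically on the
same $X$, with the same lattice $N_G$. We call $G$ {\it closed} if
$G=\Clos(G)$. As in \cite{Nik14}, types of non-trivial groups carry
Xiao's numbers $n=1,\dots,81$, and $D_j$ is dihedral of order $j$.

\begin{theorem}\label{th:groups}
(Xiao \cite[Theorem 3, Table 2]{Xiao} for the groups and singularities;
Hashimoto \cite[Section 10]{Hash} for the closures and $A_{N_G}$.)
The abstract group determines $n$, except for $Q_8$ ($n=12,13$) and
$T_{24}$ ($n=37,38$). The closed groups with $r=19$ are
$n=54,62,63,70,74,76,\dots,81$. The other closed groups, their
invariants $r$ and $A_{N_G}$, and the singular points of $X/G$ are given
in Table 1. The remaining groups have the following closures:
\begin{gather*}
64,73\to81;\quad 28,29,43,44,45,58,59,60,67,71\to80;\quad
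52,53,68,72\to78;\\
37,69\to77;\quad 66\to76;\quad 25,27,42,50,57\to75;\quad
19,20,36,47\to61;\\
41\to56;\quad 38\to54;\quad 35\to51;\quad 31\to48;\quad 13,24\to40;\quad
23\to39;\\
8\to33;\quad 15\to30;\quad 14\to26;\quad 11\to22;\quad 7\to18;\quad 5\to16.
\end{gather*}
\end{theorem}

In the last column of Table 1, a number $j$ denotes a {\it $j$-point},
that is a point $\aaa_{j-1}$, with stabilizer $C_j$. The letters $Q$
and $Q'$ denote points $\ddd_4$ and $\ddd_5$, with stabilizers $Q_8$ and
$Q_{12}$. Exponents count points. The subscripts are not part of
Theorem \ref{th:groups}; we define and compute them in Section
\ref{sec:general}.

{\small
\renewcommand{\arraystretch}{1.15}
\begin{longtable}{|r|l|r|l|r|l|l|}
\multicolumn{7}{c}{\bf Table 1. Closed groups with $r\le18$.}\\[3pt]
\hline
$n$&$G$&$|G|$&$G^{ab}$&$r$&$A_{N_G}$&singular points of $X/G$\\
\hline
75&$4^2\AAA_4$&192&$3$&18&$8^2\cdot2^2$&$Q_0\ 3_a^6\ 2_0^2$\\
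65&$2^4D_6$&96&$2$&18&$24\cdot4\cdot2^2$&$4_a^3\ 3_0^3\ 2_a^2\ 2_0$\\
61&$\AAA_{4,3}$&72&$2$&18&$12^2\cdot3$&$Q'_a\ 4_a\ 3_0^3\ 2_a^4$\\
56&$\Gamma_{25}a_1=C_2\wr C_2^2$&64&$2^3$&18&$8\cdot4^3$&
$Q_{a,b}\ 4_{d+a}\ 4_{d+b}\ 4_{d+c}\ 2_a\ 2_b\ 2_c\ 2_d^2$\\
55&$\AAA_5$&60&$1$&18&$30\cdot10$&$5_0^2\ 3_0^3\ 2_0^4$\\
51&$C_2\times\SSS_4$&48&$2^2$&18&$12^2\cdot2^2$&
$6_a\ 4_b\ 4_c\ 3_0\ 2_a\ 2_b^2\ 2_c^2$\\
49&$2^4C_3$&48&$3$&17&$24\cdot2^4$&$3_a^6\ 2_0^5$\\
48&$\SSS_{3,3}$&36&$2^2$&18&$18\cdot6\cdot3^2$&
$6_a\ 6_b\ 3_0\ 2_a\ 2_b\ 2_c^4$\\
46&$3^2C_4$&36&$4$&18&$18\cdot6\cdot3$&$4_a^4\ 3_0^2\ 2_{2a}^2$\\
40&$Q_8*Q_8$&32&$2^4$&17&$4^5$&$Q^2$; $2_v$ for nine different $v\ne0$\\
39&$2^4C_2$&32&$2^3$&17&$8\cdot4^2\cdot2^2$&
$4_v$ for three $v\ne0$; $2_v^2$ for the other four\\
34&$\SSS_4$&24&$2$&17&$12^2\cdot4$&$4_a^2\ 3_0^3\ 2_a^4\ 2_0$\\
33&$C_7\rtimes C_3$&21&$3$&18&$7^3$&$7_0\ 3_a^6$\\
32&$Hol(C_5)$&20&$4$&18&$10^2\cdot5$&$5_0\ 4_a^4\ 2_{2a}^2$\\
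30&$\AAA_{3,3}$&18&$2$&16&$9\cdot3^4$&$3_0^4\ 2_a^8$\\
26&$SD_{16}$&16&$2^2$&18&$8^2\cdot4\cdot2$&$8_a\ Q_b\ 4_b\ 2_c^4$\\
22&$C_2\times D_8$&16&$2^3$&16&$4^4\cdot2^2$&
$4_a\ 4_b$; $2_v^2$ for all $v\ne0,a,b$\\
21&$C_2^4$&16&$2^4$&15&$8\cdot2^6$&$2_v$ for all $v\ne0$\\
18&$D_{12}$&12&$2^2$&16&$6^4$&$6_a\ 3_0\ 2_a\ 2_b^4\ 2_c^4$\\
17&$\AAA_4$&12&$3$&16&$12^2\cdot2^2$&$3_a^6\ 2_0^4$\\
16&$D_{10}$&10&$2$&16&$5^4$&$5_0^2\ 2_a^8$\\
12&$Q_8$&8&$2^2$&17&$8^2\cdot2^3$&$Q_{a,b}^2\ 4_a\ 4_b\ 4_c$\\
10&$D_8$&8&$2^2$&15&$4^5$&$4_a^2\ 2_b^4\ 2_c^4\ 2_0$\\
9&$C_2^3$&8&$2^3$&14&$4^2\cdot2^6$&$2_v^2$ for all $v\ne0$\\
6&$D_6$&6&$2$&14&$6^2\cdot3^3$&$3_0^3\ 2_a^8$\\
4&$C_4$&4&$4$&14&$4^4\cdot2^2$&$4_a^4\ 2_{2a}^2$\\
3&$C_2^2$&4&$2^2$&12&$4^2\cdot2^6$&$2_a^4\ 2_b^4\ 2_c^4$\\
2&$C_3$&3&$3$&12&$3^6$&$3_a^6$\\
1&$C_2$&2&$2$&8&$2^8$&$2_a^8$\\
\hline
\end{longtable}}

The subgroup $Q_8$ of the group $n=26$ has the type $12$, because its
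closure lies in $SD_{16}$, while the closure of the type $13$ has order
$32$.

\section{The example of $(C_2)^4$, and the general theory of the quotient}
\label{sec:general}

By a {\it degeneration} we always mean one of codimension one: a pair
$(X,G)$ such that $S=S_X$ is negative definite of rank $r+1$ and $X$
contains a curve. All irreducible curves on such an $X$ are smooth and
rational, and their classes form a basis of the root system of $S$. Its
Dynkin diagram is the {\it type} of the degeneration. The groups $G$
and $\Clos(G)$ have the same degenerations. Since $L$ has signature
$(3,19)$, there are none for $r=19$. Thus we assume that $G$ is in
Table 1.

The sums of the $G$-orbits of curves are linearly independent, and they
lie in the lattice $S^G$ of rank one. So there is only one orbit. Since
a Dynkin diagram has a vertex with at most one neighbour, the type is
$k\aaa_1$ or $k\aaa_2$, and $k\le16$. We denote by $K$ the stabilizer of
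a connected component, and put $m=|K|=|G|/k$.

For example, let $G=(C_2)^4$. Then $X/G$ has $15$ singular points, one
for each involution. For the type $k\aaa_1$, the group $K$ acts
faithfully on a rational curve, so it is $1$, $C_2$ or $C_2^2$. If
$K=C_2$, its two fixed points on the curve give two different points of
$X/G$ with the same involution, which is impossible. This leaves
$16\aaa_1$, the case of Kummer surfaces, and $4\aaa_1$. To argue in the
same way for any $G$, we record the images of the stabilizers in
$G^{ab}$.

\medskip

Let $Y$ be the minimal resolution of $X/G$, for any symplectic action
of $G$. It is a K3 surface. Let $R\subset\Lambda=H^2(Y,\bz)$ be the root
lattice of the exceptional curves, $M$ its primitive closure, and
$P=M^\perp$. Pull-back gives an isomorphism of Hodge structures
$\theta:P\otimes\bq\to L^G\otimes\bq$ which multiplies the form by $|G|$.
In particular, $\rk R=r$.

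The complement $Y^\circ$ of the exceptional curves has fundamental group
$G$. The restriction $\Lambda\to R^\ast$ has image $M^\ast$. Hence the
cohomology sequence of the pair $(Y,Y\setminus Y^\circ)$ and Lefschetz
duality give the exact sequence (cf.\ \cite[Lemma 2]{Xiao})
\begin{equation}\label{eq:mu}
0\longrightarrow M^\ast\longrightarrow R^\ast
\stackrel{\mu}{\longrightarrow}H_1(Y^\circ,\bz)=G^{ab}\longrightarrow0 .
\end{equation}
The {\it weight} of an exceptional curve is the element of $R^\ast$
which is $1$ on this curve and $0$ on the others. The map $\mu$ sends it
to a small loop around the curve; we call this element the {\it label}
of the curve. If a component $R_i$ of $R$ comes from the stabilizer
$G_i$, then $R_i^\ast/R_i=G_i^{ab}$ is the first homology group of the
link, and $\mu$ is induced by $G_i\subset G$.

The label of a $j$-point is that of an end curve of its chain, or
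equivalently the image of a generator of $C_j$. It is defined up to
sign, and it is the subscript in Table 1. The subscripts of $Q$ and $Q'$
generate the image of the stabilizer (they are omitted for $n=40$). The
letters $a,b,c,d$ denote different non-zero elements, and always
$c=a+b$.

\begin{lemma}\label{lem:labels}
The labels are as shown in Table 1.
\end{lemma}

\begin{proof}
If $G^{ab}$ is trivial or cyclic of order $3$ or $4$, its order is prime
to that of $[G,G]$, and the labels are clear from the orders of the
stabilizers.

Otherwise $G^{ab}=(\bz/2\bz)^s$. Then non-zero labels can occur only on
the following curves: the $j$ alternate curves of $\aaa_{2j-1}$, which
have one common label; the two fork ends of $\ddd_5$, which have one
common label; and the three ends of $\ddd_4$, whose labels have sum zero.
A non-trivial character $\chi$ of $G^{ab}$ defines a double cover of $Y$
which is bimeromorphic to $X/\ker\chi$. It is branched along the curves
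on whose labels $\chi=-1$. These curves are disjoint, so there are
eight of them. By Fourier inversion, {\it every non-zero element of
$G^{ab}$ is the label of exactly $2^{4-s}$ curves.}

This rule determines the entries, up to notation, except for
$n=10,26,51$. There we also use the following. The elements of order $4$
of $D_8$ have one non-zero image in $G^{ab}$, and those of
$C_2\times\SSS_4$ have two. In $SD_{16}$, the subgroups $C_8$ and $Q_8$
have index $2$, and $Q_8$ contains all elements of order $4$.
\end{proof}

A {\it signature} is a set of different singular points of $X/G$ which
has one of the following shapes. To each shape we attach a group $K$ of
order $m$ and a type, with $k=|G|/m$.
$$
\begin{array}{c|cccccc}
k\aaa_1&\emptyset&(2,2)&(3,3)&(4,4)&(2,2,2)&(2,2,3)\\
K&1&C_2&C_3&C_4&C_2^2&D_6\\ \hline
k\aaa_1&(2,2,4)&(2,2,5)&(2,2,6)&(2,3,3)&(2,3,4)&(2,3,5)\\
K&D_8&D_{10}&D_{12}&\AAA_4&\SSS_4&\AAA_5\\ \hline
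k\aaa_2&(4,2)&(Q,4)\\
K&C_4&Q_8
\end{array}
$$
A signature of type $k\aaa_1$ is {\it balanced} if its labels, taken
with suitable signs, have sum zero. A signature $(4,2)$ is balanced if
the second label is twice the first. A signature $(Q,4)$ is balanced if
the label of the $4$-point is the label of an end curve of $\ddd_4$.

\begin{lemma}\label{lem:signature}
For a degeneration, every group $H$ with $K\subset H\subset G$ is closed.
The singular points of $X/G$ on the image of the curves of $X$ form a
balanced signature, whose group and type are those of the degeneration.
\end{lemma}

\begin{proof}
The group $\Clos(H)\subset G$ fixes the sum of the curves in the
$H$-orbit of the component. By linear independence it preserves this
orbit, that is the subset $H/K$ of $G/K$. Hence $\Clos(H)=H$. In
particular, $K$ is trivial or is in Table 1.

An element of $G$ which maps a point of the component to a point of the
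same component lies in $K$. So the singular points in question
correspond to the non-free $K$-orbits on the component, with the same
stabilizers.

For $k\aaa_1$, the group $K$ acts faithfully on a curve
$E\cong\mathbb P^1$, since fixed points are isolated. The finite
subgroups of $PGL_2(\mathbb C)$ which are trivial or occur in Table 1 are
those in the list, and the shapes are the branching orders of
$E\to E/K$. Suitable generators of the stabilizers have product $1$, so
the signature is balanced.

For $k\aaa_2$, the group $K$ fixes the node of $E\cup E'$ and embeds into
$SL_2(\mathbb C)$ by its tangent action. The stabilizer $K_0$ of $E$ is
diagonal, hence cyclic, and it has index $2$ by transitivity. The other
elements of $K$ exchange the tangent lines, so they have square $-1$.
Thus $K$ is $C_4$ or binary dihedral, and Table 1 leaves $C_4$ and $Q_8$.
There are two non-free orbits: the node, and the orbit of the second
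fixed point of $K_0$ on $E$, whose stabilizer is $K_0$. This gives
$(4,2)$ or $(Q,4)$. It is balanced because $K_0\subset K$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Only the types listed in Table GEN of Section \ref{sec:class} can occur.
\end{proposition}

\begin{proof}
For $k\aaa_1$ we have $k=|G|/m\le16$ with
$m\in\{1,2,3,4,6,8,10,12,24,60\}$. The pairs $(n;k)$ of this form which
are absent from Table GEN are
\begin{gather*}
(75;8),\ (61;6,9),\ (51;16),\ (49;2,6,8),\ (48;12),\ (46;3),\ (40;4,16),\\
(26;2,4),\ (21;2,8),\ (18;4),\ (17;2),\ (12;1,2,4),\ (9;1),
\end{gather*}
for which Table 1 contains no balanced signature, and
$$
(46;12),\ (30;6),\ (26;16),\ (22;16),\ (18;12),\ (16;10),
$$
for which $K$ would lie in a non-closed subgroup $C_3^2$, $C_3^2$, $C_8$,
$C_2\times C_4$, $C_6$, $C_5$, respectively.

A balanced signature $(Q,4)$ exists only for $n=26,12$. A balanced
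signature $(4,2)$ exists only for $n=65,46,34,32,10,4$, and $n=65$ would
give $k=24>16$.
\end{proof}

We shall pass to subgroups by the following lemma.

\begin{lemma}\label{lem:restrict}
If a finite symplectic group $H$ has an orbit of smooth rational curves
of type $k\aaa_1$ or $k\aaa_2$ on some K3 surface, then a small
deformation of this surface is a degeneration for $H$ with the same
classes of curves.
\end{lemma}

\begin{proof}
The sum $w$ of the orbit has $w^2<0$. Deform the surface with its
$H$-action so that the period is very general in
$(w^\perp\cap L^H)\otimes\mathbb C$. The Picard lattice becomes the
primitive closure of $N_H\oplus\bz w$. It contains the classes of the
curves, so the curves deform too.
\end{proof}

\section{Existence of degenerations with a given signature}
\label{sec:exist}

Fix an action of $G$ and a balanced signature. Choose one curve over
each point of the signature: the middle curve of $\aaa_3$ for the shape
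$(4,2)$, and an end curve in all other cases. Let $\lambda\in R^\ast$ be
the sum of their weights. The signature is balanced, so by \eqref{eq:mu}
we can choose the ends so that $\lambda\in M^\ast$. An end weight of
$\aaa_{j-1}$ has square $-1+1/j$. The middle weight of $\aaa_3$ and the
end weights of $\ddd_4$ have square $-1$. For every shape this gives
\begin{equation}\label{eq:lambda}
\lambda^2=-2+\frac2m,\qquad m\lambda\in R,\qquad
\frac m2\lambda\in R\ \text{ if }\ 8\mid m .
\end{equation}
We look for a root of $\Lambda$ which restricts to $\lambda$. It is
enough to find it modulo each prime.

\begin{proposition}\label{prop:local}
The signature belongs to a degeneration if for every prime $p$ there is
$\beta_p\in\Lambda$, not in $M+p\Lambda$, such that
\begin{equation}\tag{$*_p$}
\beta_p^2/2\equiv-1,\qquad
\beta_p\cdot v\equiv\lambda\cdot v\ \text{ for all }v\in M\pmod p .
\end{equation}
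\end{proposition}

\begin{proof}
A basis of $M$ and $\beta_p$ are independent modulo $p$. By Hensel's
lemma we can therefore replace $\beta_p$ by a congruent vector of
$\Lambda\otimes\bz_p$ for which $(*_p)$ are equalities. Then
$u_p=\beta_p-\lambda$ is a primitive vector of
$P^\ast\otimes\bz_p=(\Lambda/M)\otimes\bz_p$ with square $-2/m$. The
lattice $P$ has signature $(3,19-r)$, so Theorem \ref{th:lattices}(1)
applies to $P^\ast$ after scaling. It gives $u\in P^\ast$ with
$u^2=-2/m$ which is close to $u_p$ for all $p$ dividing $2m\det P$. At
the other primes, $P$ is unimodular, $\lambda$ is integral and $u^2$ is a
unit. Hence $u$ is primitive and $\beta=\lambda+u$ is a root of
$\Lambda$. So $M+\bz\beta$ is primitive and negative definite.

Next we deform $(X,G)$ to make $\beta$ algebraic (cf.\ \cite{Nik79a},
\cite[Section 3]{Whi}). The period domain $\Omega$ of $L^G$ is connected.
Let $\omega\in\Omega$. Since $N_G$ has no roots, no root is orthogonal to
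both $\omega$ and a general positive vector of
$\omega^\perp\cap L^G\otimes\br$. By surjectivity of the period map and
the Torelli theorem, $\omega$ is the period of a marked K3 surface on
which $G$ acts with the given action on $L$. Any such surface has an
equivariant deformation over a neighbourhood of $\omega$ in $\Omega$. At
a very general period the Picard lattice $N_G$ has no roots, so the
marked surface with its action is unique up to the sign of the marking.
Hence two of these local families over intersecting neighbourhoods have
a common fibre. By a chain of them, we deform $(X,G)$ until its period
is very general in $\theta(u)^\perp$. The surfaces $Y$ form smooth
families in which $R$ and $\theta$ are locally constant. So now
$S_Y=M+\bz\beta$, and $S_X$ is negative definite of rank $r+1$.

One of $\pm\beta$ is effective, and $\beta\notin R$. So $Y$ has a
non-exceptional curve $F$, and $(X,G)$ is a degeneration. The curve $F$
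is unique, since $X$ has one orbit of curves. Thus $\beta\in R+\bz F$.
As $\beta$ generates $S_Y/M$, we get $R+\bz\beta=R+\bz F$. A component of
$R$ is an orthogonal summand of this root lattice if and only if it is
orthogonal to $\beta$, and also if and only if it is orthogonal to $F$.
Hence the image of $F$ passes through exactly the given singular points.
\end{proof}

Let $M'=M+\bz\beta$ now be the abstract even lattice of rank $r+1$ with
$\beta^2=-2$ and $\beta\cdot v=\lambda\cdot v$ for $v\in M$. It contains the
root lattice $R'=R+\bz\beta$, whose diagram is obtained by joining one
new vertex to the chosen curves. A {\it twin} of a point of the
signature is a singular point outside the signature with the same order
and the same label.

\begin{lemma}\label{lem:test}
A vector $\beta_p$ as in Proposition \ref{prop:local} exists in each of
the following cases.

(a) $p$ is odd and $p\mid m$; or $p=2$ and $8\mid m$; or $p=2$ and some
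$2$-point or $4$-point of the signature, over which an end curve was
chosen, has a twin.

(b) $p\nmid m$ and $l_p(A_R)\le20-r$.

(c) $M'/pM'$ contains an orthogonal sum of $r-10$ hyperbolic planes.
\end{lemma}

\begin{proof}
(a) There is $z\in R$ with $z/p\in M^\ast$, $z^2/2\equiv0$ and
$z\cdot\lambda\not\equiv0\pmod p$. Indeed, by \eqref{eq:lambda} we can take
$z=m\lambda$ in the first case and $z=(m/2)\lambda$ in the second. In the
third case, take the sum of the two or four end curves over the point
and its twin; then $\mu(z/2)=0$ and $z\cdot\lambda=1$. Let
$\beta_0\in\Lambda$ restrict to $\lambda$. Modulo $p$, the vectors
$\beta_0+tz$ have the required products with $M$, and
$(\beta_0+tz)^2/2$ takes all values. They are not in $M+p\Lambda$, since
their product with $z$ is not divisible by $p$.

(b) We have $l_p(A_P)=l_p(A_M)\le l_p(A_R)\le\rk P-2$. So $P/pP$ contains
a non-degenerate plane, and this plane contains a vector $u$ with
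$u^2/2=-1/m$. Since $\lambda\in R\otimes\bz_p$, we can take
$\beta_p\equiv\lambda+u$. It is not in $M+p\Lambda$, since it is not
orthogonal to $P$ modulo $p$.

(c) The orthogonal complement of the planes has dimension $21-r$. Like
any quadratic space of this dimension, it embeds into a sum of $21-r$
hyperbolic planes. So $M'/pM'$ embeds into the split space
$\Lambda/p\Lambda$ of dimension $22$. By Witt's theorem, we can assume
that the embedding is the given one on $M/pM$. Take the image of $\beta$.
\end{proof}

\begin{proposition}\label{prop:exist}
All types listed in Table GEN occur.
\end{proposition}

\begin{proof}
{\bf Step 1: the groups with $r=18$, and $\SSS_4$.} We use the following
balanced signatures. A number $k$ stands for the type $k\aaa_1$.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|l}
n&\\ \hline
75&16\,(2_0,3_a,3_a)\\
65&4\,(2_a,3,4_a),\quad 8\,(2_0,3,3)^\dagger,\quad 12\,(2_a,2_0,4_a)^\ddagger\\
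61&3\,(2_a,3,4_a),\quad 12\,(2_a,2_a,3)\\
56&8\,(2_a,2_d,4_{d+a})\\
55&1\,(2,3,5),\quad 5\,(2,3,3),\quad 6\,(2,2,5)^\ddagger,\quad
10\,(2,2,3),\quad 15\,(2,2,2)^\ddagger\\
51&2\,(2_b,3,4_b),\ \ 4\,(2_b,2_c,6_a),\ \ 6\,(2_a,2_b,4_c),\ \
8\,(2_b,2_b,3)^\dagger,\ \ 12\,(2_a,2_b,2_c)\\
48&3\,(2_b,2_c,6_a),\quad 6\,(2_c,2_c,3),\quad 9\,(2_a,2_b,2_c)^\ddagger\\
46&6\,(2,2,3)^\dagger,\quad 9\,(4,4),\quad 9\aaa_2\,(4,2)\\
34&1\,(2_a,3,4_a),\quad 3\,(2_a,2_0,4_a),\quad 4\,(2_a,2_a,3),\quad
6\,(2_a,2_a,2_0),\\
&12\,(2_a,2_a),\quad 6\aaa_2\,(4_a,2_0)^\dagger\\
33&7\,(3,3)\\
32&2\,(2,2,5)^\dagger,\quad 5\,(4,4),\quad 10\,(2,2)^\dagger,\quad
5\aaa_2\,(4,2)\\
26&8\,(2_c,2_c),\quad 2\aaa_2\,(Q_b,4_b)
\end{array}
$$
By Table 1, parts (a) and (b) of Lemma \ref{lem:test} cover all primes,
except $p=2$ in the cases $\dagger$ and $p=3$ in the cases $\ddagger$. In
these ten cases we apply (c), starting from a subdiagram $W$ of $R'$. We
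need eight hyperbolic planes, or seven for $n=34$.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|l|l|l|r}
&p&n,\ \text{type}&R'&W&\det W\\ \hline
1&3&65,\ 12\aaa_1&\ddd_6+2\aaa_3+3\aaa_2+\aaa_1&\ddd_6+2\aaa_3+4\aaa_1&1024\\
2&3&55,\ 6\aaa_1&\ddd_7+\aaa_4+3\aaa_2+2\aaa_1&\ddd_7+\aaa_4+5\aaa_1&640\\
3&3&55,\ 15\aaa_1&\ddd_4+2\aaa_4+3\aaa_2+\aaa_1&\ddd_4+2\aaa_4+4\aaa_1&1600\\
4&3&48,\ 9\aaa_1&\ddd_4+2\aaa_5+\aaa_2+3\aaa_1&\ddd_4+2\aaa_4+4\aaa_1&1600\\ \hline
5&2&46,\ 6\aaa_1&\ddd_5+4\aaa_3+\aaa_2&\aaa_4+5\aaa_2&1215\\
6&2&32,\ 2\aaa_1&\ddd_7+4\aaa_3&\aaa_6+4\aaa_2&567\\
7&2&32,\ 10\aaa_1&\aaa_4+5\aaa_3&\aaa_4+5\aaa_2&1215\\ \hline
8&2&65,\ 8\aaa_1&\eee_6+3\aaa_3+\aaa_2+2\aaa_1&\eee_6+4\aaa_2&243\\
9&2&34,\ 6\aaa_2&\ddd_5+\aaa_3+3\aaa_2+4\aaa_1&\aaa_4+4\aaa_2&405\\
10&2&51,\ 8\aaa_1&\ddd_5+\aaa_5+2\aaa_3+3\aaa_1&2\aaa_4+2\aaa_2&225
\end{array}
$$

In rows 1--4, $W$ has rank $16$ and $\det W\equiv1\pmod3$. So $W/3W$
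consists of eight hyperbolic planes.

In rows 5--7, $W$ has rank $14$ and $\det W\equiv-1\pmod8$, which gives
seven planes. Let $z$ be the sum of the two end curves over a $4$-point.
Then $z^2=-4$, and $z$ is orthogonal to $W$ modulo $2$. It is not
orthogonal to $M$ modulo $2$, because $\mu(z/2)=2a\ne0$. So $z$ lies in
an eighth hyperbolic plane.

In rows 8--10, each character of $G$ of order $2$ gives a vector of $M$,
the half-sum of its eight branch curves. On a component $\aaa_{2j-1}$ or
$\ddd_5$ of $R'$ which contains branch curves, this vector represents the
element of order $2$ of the discriminant group. We replace its part
there by $j$ times, respectively twice, the weight of the vertex
omitted from $W$. We get $h\in M'$ orthogonal to $W$. Such components
$\aaa_1$, $\aaa_3$, $\aaa_5$, $\ddd_5$ contribute $\frac12$, $3$,
$\frac{15}2$, $5$ to $-h^2$.

In rows 8 and 9 this gives $h^2=-10$. For a component $\aaa_1=\bz e$, the
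lattice $\bz e+\bz h$ is orthogonal to $W$ and has determinant $19$. Since
$19\det W\equiv\pm1\pmod8$, their sum is split modulo $2$. Its rank is
$16$ and $14$, as required.

In row 10, $W$ gives six planes. The characters with kernels
$\langle b\rangle$ and $\langle a\rangle$ give $h$ and $h'$ with
$h^2=h'^2=-12$ and $h\cdot h'=-4$. So the quadratic form vanishes on their
span modulo $2$. This span is paired non-degenerately with the span of
the curves over $2_a$ and one point $2_c$. The four vectors give two more
hyperbolic planes.

\medskip

{\bf Step 2: the type $16\aaa_1$ for $n=65,56$.} Let $\zeta=i$ or
$e^{2\pi i/3}$, and $Z=(\mathbb C/\bz[\zeta])^2$. Let $\Gamma$ be
generated by $(s,t)\mapsto(\zeta s,\zeta^{-1}t)$ and $(s,t)\mapsto(t,-s)$.
The group $Z[2]\rtimes(\Gamma/\pm1)$ acts symplectically on the Kummer
surface of $Z$, and transitively on its $16$ exceptional curves. So Lemma
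\ref{lem:restrict} applies. For $\zeta=i$, the group
$\Gamma/\pm1=C_2^2$ permutes a basis of $Z[2]$ regularly, and we get
$C_2\wr C_2^2$, that is $n=56$. For the other $\zeta$ we get a group of
order $96$. By Table 1, its closure is $n=65$ or $75$. The latter has no
subgroup of index $2$, so it is $n=65$.

\medskip

{\bf Step 3: subgroups.} Consider a degeneration of type $k\aaa_1$ for
$G$, and a subgroup $H$. By Lemma \ref{lem:restrict}, $H$ has the type
$[H:H\cap K]\aaa_1$, where $K$ may be replaced by any conjugate.
Similarly, $k\aaa_2$ gives $[H:K]\aaa_2$ if $K\subset H$. Thus $6\aaa_2$
for $\SSS_4$ gives $2\aaa_2$ for $n=10$ and $\aaa_2$ for $n=4$, and
$2\aaa_2$ for $SD_{16}$ gives $\aaa_2$ for $n=12$. Only types $k\aaa_1$
remain.

{\bf n=34.} The two subgroups $\SSS_4$ of $C_2\times\SSS_4$ intersect in
$\AAA_4$. So for $K=\SSS_4$ or $D_6$ one of them does not contain $K$, and
it is transitive. This gives the missing $k=2,8$.

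{\bf n=17, 10, 6, 4, 3, 2, 1.} These are subgroups of $\SSS_4$, where we
take a non-normal $C_2^2$. Suitable conjugates of $K$ give the following
indices $[H:H\cap K]$.
$$
\begin{array}{c|cccccc}
K\ \backslash\ H&\AAA_4&D_8&D_6&C_4,\ C_2^2&C_3&C_2\\ \hline
\SSS_4&1&1&1&1&1&1\\
\AAA_4&&2&2&2\\
D_8&3&&3&&3\\
D_6&4&4\\
C_3&&8&6&4&&2
\end{array}
$$
Moreover, our signatures for $\SSS_4$ with $k=6,12$ contain $2_a$. So
$K\not\subset\AAA_4$, and these two values occur for $\AAA_4$ as well.

{\bf n=49, 40, 30, 16, 12.} These have index $2$ in the groups
$n=65,56,46,32,26$, respectively. So an orbit of length $k$ gives one of
length $k$ or $k/2$, and Proposition \ref{prop:necessary} decides which.
From $k=4,12,16$ for $n=65$ we get $4,12,16$. From $8$ for $n=56$ we get
$8$. From $6,9$ for $n=46$ we get $3,9$. From $2,5$ for $n=32$ we get
$1,5$. From $8$ for $n=26$ we get $8$.

{\bf n=39, 22, 21.} These are Sylow $2$-subgroups of the groups
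$n=65,51,49$. They are transitive on each orbit whose length is a power
of $2$. This gives $k=4,8,16$, then $k=2,4,8$, and $k=4,16$.

{\bf n=18.} Take $H=C_2\times D_6\subset C_2\times\SSS_4$. On the four
cosets of $K=D_{12}$, which is conjugate to $H$, it has orbits of lengths
$1$ and $3$. It is transitive on the two cosets of $K=\SSS_4$. A subgroup
$K=D_8$ does not contain the central factor $C_2$, so $|H\cap K|\le2$, and
$H$ is transitive on its six cosets.

{\bf n=9.} Take $H=C_2^3\subset C_2^4$. Then $K=1$ gives $k=8$, and
$K=C_2^2$ gives $k=2$ or $4$ according as $H$ contains $K$ or not.
\end{proof}

\section{Discriminant groups of degenerations}
\label{sec:discr}

Consider any degeneration. Let $\alpha$ be the class of one curve, and
$w$ the sum of the classes of all curves. Then $w^2=-2k$. We have
$w\cdot\alpha=-2$ for $k\aaa_1$, and $w\cdot\alpha=-1$ for $k\aaa_2$.

\begin{lemma}\label{lem:weyl}
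$S=N_G+\bz\alpha$.
\end{lemma}

\begin{proof}
Since $S$ is primitive in $L$, we have $l_p(A_S)\le22-\rk S$. So $S$
embeds primitively into $\Pi$ by Theorem \ref{th:lattices}(2). The group
$G$ is trivial on $S^\perp_L$, hence on $A_S$, and its action extends to
$\Pi$ by the identity on $S^\perp_\Pi$. Take a positive vector
$h\in S^\perp_\Pi\otimes\br$ which is orthogonal to no root outside $S$.
For small $\varepsilon>0$, the invariant vector $h-\varepsilon w$ lies
inside a chamber which has the classes of the curves among its simple
roots. This chamber is invariant, and so is its vector $\rho$. Therefore
$\rho\cdot N_G=0$ and $\rho\cdot\alpha=1$. Hence $\alpha$ generates
$S/N_G\cong\bz$.
\end{proof}

Put $B=L^G$ and $T=S^\perp_L=w^\perp\cap B$. Then $A_B\cong A_{N_G}$ and
$A_T\cong A_S$. Let $x\in B^\ast=L/N_G$ be the orthogonal projection of
$\alpha$. For $k\aaa_1$, it is $w/k$. By Lemma \ref{lem:weyl}, $x$ is
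primitive. So we have
\begin{equation}\label{eq:x}
x\cdot B=\bz,\qquad T=x^\perp\cap B,\qquad T^\ast=B^\ast/\bz x .
\end{equation}
Below, $A$ and $A'$ are the $2$-parts of $A_B$ and $A_T$, and $x$ also
denotes its class in $A$. We write $k=\kappa k'$, where $\kappa$ is a power
of $2$ and $k'$ is odd.

\begin{lemma}\label{lem:rules}
(1) For $k\aaa_2$, we have $A_{N_G}\cong A_S\times\bz/2k\bz$.

(2) For $k\aaa_1$ with $w\in2L$, we have $k=8$ or $16$, and
$A_{N_G}\cong A_S\times\bz/(k/2)\bz$.

(3) For $k\aaa_1$ with $w\notin2L$, the odd part of $A_S$ is obtained from
that of $A_{N_G}$ by removing a factor $\bz/k'\bz$. The element $x\in A$ has
order $\kappa$, and $|A'|=2|A|/\kappa$. Moreover:

\quad(a) If $x\in2A$, then $A'\cong(A/\langle x\rangle)\times\bz/2\bz$ and
$l_2(A)<22-r$.

\quad(b) If $\kappa>1$ and $(\kappa/2)x\notin\kappa A$, then $A$ has a factor
$(\bz/\kappa\bz)^2$, and $A'$ is obtained by replacing it with
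$\bz/2\kappa\bz$.

\quad(c) If $\kappa=4$, $4A=\{0,2x\}$ and $l_2(A)=22-r$, then $4A'=0$ and
$l_2(A')=21-r$.
\end{lemma}

\begin{proof}
In (1) and (2), the vector $w$, respectively $w/2$, has product $-1$ with
$x$. So it splits off from $B$, with complement $T$. Its square is $-2k$,
respectively $-k/2$.

In (3), $w$ is primitive because $w\cdot\alpha=-2$. So $x$ has order $k$ in
$A_B$. By \eqref{eq:x}, the lattice $T\oplus\bz w$ has index $2$ in $B$.
This gives the odd part. Together with $A_T=B^\ast/(T+\bz x)$, it also
gives the exact sequence
\begin{equation}\label{eq:ext}
0\longrightarrow\bz/2\bz\longrightarrow A'\longrightarrow
A/\langle x\rangle\longrightarrow0 .
\end{equation}
From now on we work over $\bz_2$.

(a) Here $l_2(A/\langle x\rangle)=l_2(A)$. The numbers $l_2(A)$ and $l_2(A')$
have different parities, like the ranks of $B$ and $T$. So
$l_2(A')=l_2(A)+1$, and \eqref{eq:ext} splits. Also $l_2(A')\le\rk T=21-r$.

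(b) The subgroup $\kappa A$ is the orthogonal complement of the
$\kappa$-torsion of $A$. So there is $\ell\in B\cap\kappa B^\ast$ with
$\ell\cdot x$ odd. Both $w$ and $\ell$ lie in $\kappa B^\ast$, the number
$w\cdot\ell/\kappa$ is odd, and $w^2/\kappa$ is even. So their Gram matrix is
$\kappa$ times a unimodular one, and they span an orthogonal summand of $B$
with discriminant group $(\bz/\kappa\bz)^2$. In $T$ this summand is
replaced by a lattice of rank one. Its discriminant group has order
$2\kappa$ by \eqref{eq:ext}.

(c) The lattice $T^\ast$ consists of the projections
$y'=y+\frac12(y\cdot x)w$ of the vectors $y\in B^\ast$. We have
$4y'=4y+(y\cdot2x)w$. The number $y\cdot2x\in\frac12\bz_2$ is integral
exactly when $y$ is orthogonal to $4A$, that is when $4y\in B$. So the two
terms of $4y'$ are both in $B$, or both in $w/2+B$. Hence $4y'\in T$.
Finally, $l_2(A)-1\le l_2(A')\le21-r$ by \eqref{eq:ext}.
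\end{proof}

\begin{proposition}\label{prop:discr}
For the type $k\aaa_2$, the group $A_S$ is obtained from $A_{N_G}$ by
removing a cyclic factor of order $2k$. For the type $k\aaa_1$, one removes
a cyclic factor of order $k'$ and changes the factors of the $2$-part as
follows.
$$
\begin{array}{l|l|l}
&\text{rule}&\text{exceptions}\\ \hline
\kappa=1&\text{add }2&\\
\kappa=2&2\cdot2\to4&4\to2\cdot2\ \text{ for }n=34,10\\
\kappa=4&4\cdot4\to8&8\cdot2\cdot2\to4\cdot4\ \text{ for }n=65,49,39,21\\
\kappa=8&\text{remove }4&8\cdot8\to16\ \text{ for }n=26,12\\
\kappa=16&\text{remove }8&
\end{array}
$$
\end{proposition}

\begin{proof}
We decide which part of Lemma \ref{lem:rules} applies to each pair $(n;k)$
allowed by Proposition \ref{prop:necessary}. For $k\aaa_2$ it is (1), and for
$k\aaa_1$ with $\kappa=1$ it is (3a).

\medskip

{\bf Case $\kappa=2$.} Either (3a) or (3b) applies. For $n=34,10$, the group
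$A$ has no factor of order $2$, so it is (3a). If $2A=0$
($n=55,48,46,32,18,6,1$) or $l_2(A)=22-r$ ($n=51,22,9$), it is (3b).

There remain $n=17,4,3$. Here $|K|=2$, and $K$ has index $2$ in its
normalizer. So $K$ preserves exactly two curves $\alpha,\alpha'$. Assume that
$w\cdot L^K\subset2\bz$. The other curves are exchanged in pairs, so
$(\alpha+\alpha')/2\in(L^K)^\ast$. Hence $\delta=(\alpha+\alpha')/2+v\in L$ for
some $v\in N_K^\ast$, and $v^2$ is odd. Every class of the discriminant group
of $N_K=\eee_8(2)$ contains a vector with square $0$, $-1$ or $-2$. So we can
take $v^2=-1$. Then $\delta$ is a root of $S$ with $\delta\cdot\alpha=-1$, which
is impossible in $k\aaa_1$.

Thus $y\cdot w$ is odd for some $y\in L^K$. The vector
$\ell=\sum_{g\in G/K}gy\in B$ satisfies $\ell\cdot B\subset k\bz\subset2\bz$, while
$\ell\cdot x=y\cdot w$ is odd. So $x\notin2B^\ast+B$, and (3b) applies.

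\medskip

{\bf Case $\kappa=4$.} If $4A=0$, then (3b) applies. The other groups are
$n=65,49,39,21$. For them $|4A|=2$ and $l_2(A)=22-r$. We claim that
$2x\in4A$. Then (3c) applies, and the order, the exponent and the number of
factors of $A'$ give the stated rule. For $n=65,49,21$ the claim follows
from (3b), since $A$ has no factor $(\bz/4\bz)^2$.

For $n=39$, take the subgroup $H=C_2^4$ of index $2$. It is transitive on the
four curves, by Lemma \ref{lem:restrict} and Proposition \ref{prop:necessary}.
By the case $n=21$, we have $w/2-4y\in L^H$ for some $y\in(L^H)^\ast$. The
orthogonal complement $C$ of $B$ in $L^H$ has rank $2$, and $G/H$ acts on it
by $-1$. So the index $j=[L^H:B\oplus C]$ divides $4$. Both $A_{N_G}$ and
$A_{N_H}$ have order $512$, hence $\det C=j^2$. All products in $L^H$ are even,
since $l_2(A_{N_H})=7=\rk L^H$, and $C\subset N_G$ has no roots. Thus
$C(-\frac12)$ is an integral positive binary form with minimum at least $2$
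and determinant $j^2/4\in\{1,4\}$. The only such reduced form is
$\mathrm{diag}(2,2)$. So $4C^\ast=C$. Write $y=y_1+y_2$ with $y_1\in B^\ast$ and
$y_2\in C^\ast$. Then $w/2-4y_1$ lies in $L^H$ and is $G$-invariant, so it lies
in $B$. This means that $2x\in4A$.

\medskip

{\bf Cases $\kappa=8,16$.} In Table 1 we always have $8A=0$. So for $k=16$
part (3) is impossible, and (2) applies. For $k=8$, either (2) or (3b)
applies. The second needs a factor $(\bz/8\bz)^2$, which leaves only
$n=26,12$. For $n=12$ there is no factor of order $4$, so (2) is impossible
and $w\notin2L$. For $n=26$, the subgroup $Q_8$ is transitive on the eight
curves, again by Lemma \ref{lem:restrict} and Proposition \ref{prop:necessary}.
So $w\notin2L$ by the case $n=12$.
\end{proof}

\section{Classification of degenerations of codimension one}
\label{sec:class}

We can now collect the results.

\begin{theorem}\label{th:main}
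(Nikulin \cite[Theorem 3]{Nik14}.) Let $G$ be a non-trivial finite symplectic
automorphism group of K\"ahlerian K3 surfaces. It has the same degenerations
of codimension one as its closure, which is given in Theorem \ref{th:groups}.
If $\rk N_G=19$, there are none. For the other closed groups, a Dynkin diagram
is the type of a degeneration if and only if it is listed in Table GEN. For
every degeneration of this type, the discriminant group $A_S$ of $S=S_X$ is
the group shown there in brackets.
\end{theorem}

\begin{proof}
Closures and the rank $19$ were treated at the beginning of Section
\ref{sec:general}. The types are given by Propositions \ref{prop:necessary}
and \ref{prop:exist}. The groups $A_S$ are obtained by applying Proposition
\ref{prop:discr} to the column $A_{N_G}$ of Table 1.
\end{proof}

{\small
\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|r|l|l|}
\multicolumn{3}{c}{\bf Table GEN. Types of degenerations and their groups $A_S$.}\\[3pt]
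\hline
$n$&$G$&type $[A_S]$\\ \hline
75&$4^2\AAA_4$&$16\aaa_1\,[8\cdot2^2]$\\
65&$2^4D_6$&$4\aaa_1\,[12\cdot4^2]$,\ $8\aaa_1\,[24\cdot2^2]$,\
$12\aaa_1\,[4^3]$,\ $16\aaa_1\,[12\cdot2^2]$\\
61&$\AAA_{4,3}$&$3\aaa_1\,[12^2\cdot2]$,\ $12\aaa_1\,[24\cdot3]$\\
56&$\Gamma_{25}a_1$&$8\aaa_1\,[8\cdot4^2]$,\ $16\aaa_1\,[4^3]$\\
55&$\AAA_5$&$\aaa_1\,[30\cdot10\cdot2]$,\ $5\aaa_1\,[30\cdot2^2]$,\
$6\aaa_1\,[20\cdot5]$,\ $10\aaa_1\,[60]$,\ $15\aaa_1\,[10\cdot2^2]$\\
51&$C_2\times\SSS_4$&$2\aaa_1\,[12^2\cdot4]$,\ $4\aaa_1\,[24\cdot6\cdot2]$,\
$6\aaa_1\,[12\cdot4^2]$,\ $8\aaa_1\,[12\cdot6\cdot2]$,\ $12\aaa_1\,[24\cdot2^2]$\\
49&$2^4C_3$&$4\aaa_1\,[12\cdot4\cdot2^2]$,\ $12\aaa_1\,[4^2\cdot2^2]$,\
$16\aaa_1\,[6\cdot2^3]$\\
48&$\SSS_{3,3}$&$3\aaa_1\,[18\cdot6^2]$,\ $6\aaa_1\,[36\cdot3^2]$,\ $9\aaa_1\,[6^3]$\\
46&$3^2C_4$&$6\aaa_1\,[36\cdot3]$,\ $9\aaa_1\,[6^2\cdot2]$,\ $9\aaa_2\,[6\cdot3]$\\
40&$Q_8*Q_8$&$8\aaa_1\,[4^4]$\\
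39&$2^4C_2$&$4\aaa_1\,[4^4]$,\ $8\aaa_1\,[8\cdot4\cdot2^2]$,\
$16\aaa_1\,[4^2\cdot2^2]$\\
34&$\SSS_4$&$\aaa_1\,[12^2\cdot4\cdot2]$,\ $2\aaa_1\,[12^2\cdot2^2]$,\
$3\aaa_1\,[12\cdot4^2\cdot2]$,\ $4\aaa_1\,[24\cdot12]$,\\
&&$6\aaa_1\,[12\cdot4\cdot2^2]$,\ $8\aaa_1\,[12^2]$,\ $12\aaa_1\,[24\cdot4]$,\
$6\aaa_2\,[12\cdot4]$\\
33&$C_7\rtimes C_3$&$7\aaa_1\,[14\cdot7]$\\
32&$Hol(C_5)$&$2\aaa_1\,[20\cdot5^2]$,\ $5\aaa_1\,[10^2\cdot2]$,\
$10\aaa_1\,[20\cdot5]$,\ $5\aaa_2\,[10\cdot5]$\\
30&$\AAA_{3,3}$&$3\aaa_1\,[18\cdot3^3]$,\ $9\aaa_1\,[6\cdot3^3]$\\
26&$SD_{16}$&$8\aaa_1\,[16\cdot4\cdot2]$,\ $2\aaa_2\,[8^2\cdot2]$\\
22&$C_2\times D_8$&$2\aaa_1\,[4^5]$,\ $4\aaa_1\,[8\cdot4^2\cdot2^2]$,\
$8\aaa_1\,[4^3\cdot2^2]$\\
21&$C_2^4$&$4\aaa_1\,[4^2\cdot2^4]$,\ $16\aaa_1\,[2^6]$\\
18&$D_{12}$&$\aaa_1\,[6^4\cdot2]$,\ $2\aaa_1\,[12\cdot6^2\cdot3]$,\
$3\aaa_1\,[6^3\cdot2^2]$,\ $6\aaa_1\,[12\cdot6^2]$\\
17&$\AAA_4$&$\aaa_1\,[12^2\cdot2^3]$,\ $3\aaa_1\,[12\cdot4\cdot2^3]$,\
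$4\aaa_1\,[24\cdot6\cdot2]$,\ $6\aaa_1\,[12\cdot4^2]$,\ $12\aaa_1\,[24\cdot2^2]$\\
16&$D_{10}$&$\aaa_1\,[10\cdot5^3]$,\ $5\aaa_1\,[10\cdot5^2]$\\
12&$Q_8$&$8\aaa_1\,[16\cdot2^3]$,\ $\aaa_2\,[8^2\cdot2^2]$\\
10&$D_8$&$\aaa_1\,[4^5\cdot2]$,\ $2\aaa_1\,[4^4\cdot2^2]$,\ $4\aaa_1\,[8\cdot4^3]$,\
$8\aaa_1\,[4^4]$,\ $2\aaa_2\,[4^4]$\\
9&$C_2^3$&$2\aaa_1\,[4^3\cdot2^4]$,\ $4\aaa_1\,[8\cdot2^6]$,\ $8\aaa_1\,[4\cdot2^6]$\\
6&$D_6$&$\aaa_1\,[6^3\cdot3^2]$,\ $2\aaa_1\,[12\cdot3^4]$,\ $3\aaa_1\,[6^3\cdot3]$,\
$6\aaa_1\,[12\cdot3^3]$\\
4&$C_4$&$\aaa_1\,[4^4\cdot2^3]$,\ $2\aaa_1\,[4^5]$,\ $4\aaa_1\,[8\cdot4^2\cdot2^2]$,\
$\aaa_2\,[4^4\cdot2]$\\
3&$C_2^2$&$\aaa_1\,[4^2\cdot2^7]$,\ $2\aaa_1\,[4^3\cdot2^4]$,\ $4\aaa_1\,[8\cdot2^6]$\\
2&$C_3$&$\aaa_1\,[6\cdot3^5]$,\ $3\aaa_1\,[6\cdot3^4]$\\
1&$C_2$&$\aaa_1\,[2^9]$,\ $2\aaa_1\,[4\cdot2^6]$\\
\hline
\end{longtable}}

\section{A concluding remark}

Nikulin conjectured in \cite{Nik14}, and proved in \cite{Nik15}, that $n$ and
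the type determine the lattice $S$, except for $2\aaa_1$ with $G=D_8$ and
$6\aaa_1$ with $G=\SSS_4$. In each of these cases there are two lattices. By
Table 1, these are exactly the entries of Table GEN which have balanced
signatures of two different shapes, namely $(4,4)$ and $(2,2,2)$, with $K=C_4$
and $K=C_2^2$.

\begin{thebibliography}{99}

\bibitem{Cas} J.W.S. Cassels, {\it Rational Quadratic Forms}, Academic Press, 1978.

\bibitem{Con} J.H. Conway, {\it The automorphism group of the 26-dimensional even
unimodular Lorentzian lattice}, J. Algebra 80 (1983), 159--163.

\bibitem{GHV} M.R. Gaberdiel, S. Hohenegger, R. Volpato, {\it Symmetries of K3
sigma models}, Commun. Number Theory Phys. 6 (2012), 1--50.

\bibitem{GPP} A. Garbagnati, M. Penegini, A. Perego, {\it Singular symplectic
surfaces}, arXiv:2407.21173.

\bibitem{Hash} K. Hashimoto, {\it Finite symplectic actions on the K3 lattice},
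Nagoya Math. J. 206 (2012), 99--153; arXiv:1012.2682.

\bibitem{Huy} D. Huybrechts, {\it Lectures on K3 Surfaces}, Cambridge University
Press, 2016.

\bibitem{Nik75} V.V. Nikulin, {\it On Kummer surfaces}, Math. USSR Izv. 9 (1975),
261--275.

\bibitem{Nik79a} V.V. Nikulin, {\it Finite automorphism groups of K\"ahler K3
surfaces}, Trans. Moscow Math. Soc. 38 (1980), 71--135.

\bibitem{Nik79b} V.V. Nikulin, {\it Integral symmetric bilinear forms and some of
their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem{Nik14} V.V. Nikulin, {\it Degenerations of K\"ahlerian K3 surfaces with
finite symplectic automorphism groups}, arXiv:1403.6061.

\bibitem{Nik15} V.V. Nikulin, {\it Degenerations of K\"ahlerian K3 surfaces with
finite symplectic automorphism groups, II}, arXiv:1504.00326.

\bibitem{Tay} D.E. Taylor, {\it The Geometry of the Classical Groups}, Heldermann,
1992.

\bibitem{Whi} U. Whitcher, {\it Symplectic automorphisms and the Picard group of a
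K3 surface}, arXiv:0902.0601.

\bibitem{Xiao} G. Xiao, {\it Galois covers between K3 surfaces}, Ann. Inst. Fourier
46 (1996), 73--88.

\end{thebibliography}

\end{document}
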